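# Josephson Singularities in the Quantum Noise of 1-D Luttinger Liquids beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the singularities of the zero-temperature noise of a biased point contact in a Luttinger liquid, at weak but finite backscattering and for every rational exponent $g<1/2$. This includes quasiparticle tunneling in all Laughlin states. The singularity that perturbation theory places at $\omega_0=e^*V/\hbar$ leaves the real axis. It moves to $\Omega=\omega_0+iF(2\pi g)$, where $F$ generates the cumulants of the transferred charge, and its exponent changes from $2g-1$ to $2g(d\Omega/d\omega_0)^2-1$. The harmonics obey the same law. At filling $1/m$ the only singularities left on the real axis are an $|\omega|$ cusp and a term $|\omega\mp eV/\hbar|^{2m-1}$ at the electron frequency. The derivation uses a convergent cluster expansion of the Keldysh Coulomb gas on a complex time contour.

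## I. Introduction

The noise of a point contact between Luttinger liquids carries information about the charge and statistics of the tunneling particles. Chamon, Freed and Wen [1] found two features in perturbation theory. One is a cusp $4\pi g(2g-1)^2(I/\omega_0)^2|\omega|$, where $I$ is the tunneling current. The other is a singularity $|\omega-\omega_0|^{2g-1}$ at the Josephson frequency $\omega_0=e^*V$ (we set $\hbar=1$). They argued that both forms persist at higher orders, and left open how the position of the second depends on the tunneling amplitude $\Gamma$. This frequency has since been used to measure the fractional charge [2].

Later work gave conflicting answers. At the free-fermion point $g=1/2$, the same authors showed that the quasiparticle singularity is smeared and that a singularity at $eV$ survives [3]. They suggested that other values of $g$ might behave similarly. Lesage and Saleur, using dressed form factors, concluded instead that for $1/g=3,4,\dots$ the noise has a kink at $\omega_0$, and probably at its multiples [4]. The cusp was also disputed. Chamon and Freed showed that, order by order, its coefficient is the squared differential conductance [5], but Ref. [6] still lists the nonperturbative statement as open. We know of no calculation for $g<1/2$ that gives the shift, width and exponent of the Josephson singularity.

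We settle these questions for weak backscattering. Define

$$C(t)=\langle\{j(t),j(0)\}\rangle,\qquad R(\omega)=\int_0^\infty dt\,e^{i\omega t}C(t),\qquad S(\omega)=2\,\mathrm{Re}\,R(\omega+i0).\tag{1}$$

Let $F(\lambda)$ be the cumulant generating function, per unit time, of the number of tunneling events. Let $g=k/m<1/2$ be in lowest terms, and put $\kappa=\Gamma^2\omega_0^{2g-2}$. We show that there is a $\kappa_0(g)>0$ such that, at zero temperature and for $0<\kappa<\kappa_0$, the following hold.

**(a)** $S(\omega)$ is real analytic except at $\omega=0$ and $\omega=\pm m\omega_0$.

**(b)** For $0<n<m$, put

$$\Omega_n=n\omega_0+iF(2\pi gn),\qquad \alpha_n=2g\left(\frac{d\Omega_n}{d\omega_0}\right)^2.\tag{2}$$

Then $\mathrm{Im}\,\Omega_n<0$, and near $n\omega_0$ the function $R$ continues analytically to $\mathrm{Im}\,\omega>\mathrm{Im}\,\Omega_n$. It has a singularity $(\omega-\Omega_n)^{\alpha_n-1}$, in the sense that for every integer $j\ge0$ with $j>\mathrm{Re}\,\alpha_n-1$,

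$$R^{(j)}(\Omega_n+i\zeta)=i^j\,\Gamma_E(j+1-\alpha_n)\,[K_n+o(1)]\,\zeta^{\alpha_n-1-j},\qquad\zeta\downarrow0.\tag{3}$$

Here $\Gamma_E$ is Euler's function. The amplitude $K_n$ is nonzero for $n=1$, and for all $n$ if $m$ is odd.

**(c)** Near the remaining points, with $\epsilon=\omega-m\omega_0$ and a constant $B>0$,

$$S(\omega)=4\pi I^2\delta(\omega)+S_0+4\pi g\left(\frac{dI}{d\omega_0}\right)^2|\omega|+O(\omega^2\ln|\omega|),\tag{4}$$

$$S(\omega)=\text{polynomial}+B\,|\epsilon|^{2km-1}+O(\epsilon^{2km}\ln|\epsilon|).\tag{5}$$

For a Laughlin state, $k=1$ and $m\omega_0=eV$. Statement (a) excludes the kinks of Ref. [4] in this regime. Equation (2) is exact in $\kappa$, and the known counting statistics [7] turns it into an explicit series.

Several ingredients have precedents. The height representation below is the "blip" representation of dissipative quantum mechanics [8]. Counting statistics at a finite phase governs dephasing in nonequilibrium bosonization [9], and the lowest-order form of $F(2\pi g)$ appears for dilute anyon beams [10]. There the statistics is that of a separate source, whereas here the contact dephases itself. A squared voltage derivative was conjectured for finite-time corrections to counting statistics in Ref. [6], and related exact rates are known for the spin-boson model [11].

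Section II sets up the Coulomb gas, and Section III treats frequencies away from the multiples of $\omega_0$. Section IV reorganizes the charges into multipoles, whose interactions are summed in Section V. Section VI extracts the singularities.

## II. Tunneling as a Gas of Heights

We use the model of Ref. [1]. In the interaction picture,

$$H(t)=\Gamma\sum_{\xi=\pm1}V_\xi(t),\qquad j(t)=-ie^*\Gamma\sum_{\xi=\pm1}\xi V_\xi(t),\qquad V_\xi(t)=e^{-i\xi\omega_0t}e^{i\xi\sqrt g\,\phi(t)}.\tag{6}$$

Only neutral products of the $V$'s have a vacuum expectation value. Each pair contributes $[\delta+i(t-t')]^{2g\xi\xi'}$, where $t$ belongs to the operator on the left. The coupling is switched on as $\Gamma e^{\eta t}$ for $t<0$. We take the scaling limit $\delta\to0$ term by term, which needs no counterterm for $g<1/2$, and then let $\eta\to0$. We use units with $\omega_0=1$, and $c$ denotes positive constants that depend only on $g$.

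Expand $C(t)$, $t>0$, in nested commutators, working backward from time $t$. Suppose the operators already present have total charge $y$. An earlier $V_\xi$ acquires the phase $e^{-i\pi g\xi y}$ on their left and $e^{i\pi g\xi y}$ on their right. The commutator $i[V_\xi,\cdot\,]$ therefore gives $2\xi\sin\pi gy$, and the anticommutator gives $2\cos\pi gy$.

Let $x$ be time measured backward from $t$. Place charges $\xi_0,\dots,\xi_{N-1}$ at $0=x_0<\dots<x_{N-1}$. The gap $\tau_j=x_j-x_{j-1}$ has *height* $y_j=\xi_0+\dots+\xi_{j-1}$. The second current operator, which we call the *insertion*, sits at $x_r=t$. Then

$$C(t)=\sum_{N,r}\ \sum_{\text{neutral }\xi}\int\!\prod_{j\ne0,r}\!dx_j\ \Big(\prod_jf_j\Big)\,W\,e^{-i\omega_0\sum_jy_j\tau_j},\qquad W=\prod_{i<j}(x_j-x_i)^{2g\xi_i\xi_j},\tag{7}$$

$$f_0=-ie^*\Gamma\xi_0,\qquad f_r=-2ie^*\Gamma\xi_r\cos\pi gy_r,\qquad f_j=2\Gamma\xi_j\sin\pi gy_j\ \ \text{otherwise}.\tag{8}$$

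Each charge after the insertion also carries $e^{-\eta(x_j-t)}$. Reversing all charges shows that $C$ is real, so $R(-\bar\omega)=\overline{R(\omega)}$.

Only the insertion can leave a height that is a multiple of $m$. Since the last charge must return the height to zero, all heights obey $|y|\le m$. Gaps after the insertion have $0<|y|<m$.

The function $W$ is holomorphic for $u_j=\mathrm{Re}\,\tau_j>0$. There it satisfies

$$|W|\le2^{gN}\prod_j\max(1,u_j^{-2g}).\tag{9}$$

This is Onsager's argument [12]. Spread charge $j$ over a circle in the complex plane of radius $\varrho_j=\frac12\min(1,u_j,u_{j+1})$, omitting absent gaps. The circles do not overlap, and a neutral distribution has nonnegative logarithmic energy. Thus $-\sum_j\ln\varrho_j-2\sum_{i<j}\xi_i\xi_j\ln|x_i-x_j|\ge0$. This gives $|W|\le\prod_j\varrho_j^{-g}$, and Eq. (9) follows.

Rotate each gap after the insertion to the ray $\tau_j=(1-i\,\mathrm{sgn}\,y_j)u_j$. Its phase factor is then bounded by $e^{-u_j}$. By Eq. (9), the terms with $N$ charges contribute at most $(c\Gamma)^N$ to $\int_0^\infty e^{-t}|C(t)|dt$, uniformly in $\eta$. For small $\Gamma$ we may therefore set $\eta=0$ on these rays.

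Finally, let $\chi_\eta(\lambda)$ be the generating function of the number of tunneling events up to $t=0$. It is obtained by multiplying $V_\xi$ by $e^{\pm i\xi\lambda/2}$ on the two Keldysh branches. Its expansion is the same gas on the half-line $x>0$, without current operators, in which every charge has weight $2\Gamma\xi_j\sin(\pi gy_j+\lambda/2)e^{-\eta x_j}$. Shifting the final time is equivalent to rescaling $\Gamma$. The steady growth rate of $\ln\chi$ is therefore

$$F(\lambda)=\lim_{\eta\to0}\eta\,\Gamma\partial_\Gamma\ln\chi_\eta(\lambda),\tag{10}$$

understood as a power series in $\Gamma$. Its convergence at $\lambda=2\pi gn$ is shown below.

## III. Noise away from the Josephson Frequencies

In $R(\omega)$ all gaps are integrated independently, and a gap before the insertion carries $e^{i(\omega-y_j)\tau_j}$. Rotate it to $\tau_j=(1\pm i)u_j$, with the sign of $\mathrm{Re}\,\omega-y_j$. The modulus of this factor becomes $\exp[-(\mathrm{Im}\,\omega+|\mathrm{Re}\,\omega-y_j|)u_j]$.

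Fix $\rho=1/20$. For small $\Gamma$, Eq. (9) shows that the series converges to a bounded analytic function in the region

$$\mathrm{Im}\,\omega+\min_{|y|\le m}|\mathrm{Re}\,\omega-y|>\rho/4.$$

The rest of the closed upper half-plane is covered by the discs $|\omega-n|<\rho$ with $|n|\le m$. By symmetry we need only $0\le n\le m$.

## IV. The Multipole Gas

Fix $n$, and assume at first that $\mathrm{Im}\,\omega>\rho/2$ within the disc. The exponential factor in $R$ is

$$\exp\Big[i(\omega-n)x_r-i\int_0^{x_r}(y-n)\,dx-i\int_{x_r}^{x_{N-1}}y\,dx\Big].\tag{11}$$

Gaps at height $n$ barely oscillate, so they can be long. We place the charges on a graph over $u=\mathrm{Re}\,x$ with slope

$$\frac{d\,\mathrm{Im}\,x}{du}=\begin{cases}-\mathrm{sgn}(y-n)&\text{before the insertion, }y\ne n,\\-\mathrm{sgn}(\mathrm{Im}\,x)&\text{before the insertion, }y=n,\\-\mathrm{sgn}\,y&\text{after the insertion,}\end{cases}\tag{12}$$

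where $\mathrm{sgn}\,0=0$. At height $n$ the contour thus returns to the real axis and then follows it. The deformation is justified by Cauchy's theorem, applied to one gap at a time, in order.

Let $\Lambda$ be the total $u$-length of gaps of the first and third kinds. The two integrals in Eq. (11) give a factor of modulus at most $e^{-\Lambda}$, and $|\mathrm{Im}\,x|\le\Lambda$. The series therefore still converges absolutely.

Call a point before the insertion *quiet* if $y=n$ and $\mathrm{Im}\,x=0$. A maximal quiet interval longer than 1 is a *break*. The breaks cut a configuration into three kinds of piece:

- a *head* $H$, of charge $n$, before the first break;
- neutral *multipoles* $p$, between breaks;
- a *tail* $T$, of charge $-n$, which contains the insertion.

Every piece starts on the real axis, so its shape is independent of the others. Put the end of the head at $0$ and the start of the tail at $L>1$. Let their $u$-lengths be $\ell_H$ and $\ell_T$. A multipole occupies $a_p\le u\le b_p$. We define its size $s_p=1+b_p-a_p$, its interval $\bar p=[a_p,b_p+1]$, and its area $\mathcal A_p=\int_ph\,dx$, where $h=y-n$.

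Let $w(dp)$ be the internal weight of a multipole. It consists of its factors $f_j$, its own Coulomb factor, $e^{-i\omega_0\mathcal A_p}$, and the integrations over its gaps. It does not depend on $\omega$. Let $\mu_\omega(dH,dT)$ be the corresponding weight of head and tail, including all $\omega$ dependence except $e^{i(\omega-n)L}$. Then

$$R(\omega)=R_0(\omega)+\int_1^\infty dL\,e^{i(\omega-n)L}Z(L,\omega),\qquad Z=\int\mu_\omega(dH,dT)\,Y\,\Xi.\tag{13}$$

Here $R_0$ collects the configurations without a break, and $Y$ is the Coulomb factor between head and tail. The factor $\Xi$ is the partition function of multipoles with $1<a_p$, $b_p<L-1$ and disjoint intervals $\bar p$. Each pair of multipoles carries $e^{U(p,p')}$, and each multipole carries $e^{v_H(p)+v_T(p)}$ from its interaction with the two ends.

Summation by parts gives these interactions exactly:

$$\ln Y=2g\Big[-n^2\ln L-n\!\int_H\frac{y\,dx}{L-x}-n\!\int_T\frac{y\,dx}{x}+\int_H\!\int_T\frac{yy'\,dx\,dx'}{(x'-x)^2}\Big],\tag{14}$$

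$$U(p,p')=2g\int_p\!\int_{p'}\frac{hh'\,dx\,dx'}{(x'-x)^2},\qquad v_H(p)=2g\int_ph\,dx\Big[-\frac nx+\int_H\frac{y'dx'}{(x-x')^2}\Big].\tag{15}$$

For $v_T$, replace $n/x$ by $n/(L-x)$ and $H$ by $T$. Because heights are bounded, the last three terms in Eq. (14) are at most $c\ln[1+(\ell_H+\ell_T)/L]$ in modulus.

Consider a piece with $N$ charges, length $\ell$, and its own damping length $\Lambda$. Its returns to the real axis have total length at most $\Lambda$. Each of its quiet intervals has length at most 1 and ends at a charge. Hence $\ell\le2\Lambda+N$, and $e^{-\Lambda}\le e^{(N-\ell)/2}$. The $\omega$-dependent factor is at most $e^{\sqrt2\rho\ell}$ throughout the disc.

Now apply Eq. (9) to a multipole, or to a head and tail placed at $L=1$. In the latter case, dividing by $Y$ costs only a power of the lengths. Since $\frac12-\frac14-\sqrt2\rho>0$, every gap integral converges and

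$$\int|w|\,e^{s_p/4}\le c\Gamma^2,\qquad\int|\mu_\omega|\,e^{(\ell_H+\ell_T)/4}\le c\Gamma^2.\tag{16}$$

Terms with $N$ charges contribute at most $(c\Gamma)^N$. The same estimate shows that $R_0$ is analytic in the whole disc. All singularities therefore come from large $L$.

## V. Cluster Expansion

In this section $0<n<m$. For $n=0$ or $m$ there are no multipoles, because $\sin\pi gn=0$.

### A. Convergence

Let $\varphi(p_1,\dots,p_M)$ be the sum over connected graphs of products of $e^{U}-1$, with $U=-\infty$ for overlapping intervals. We use the tree-graph bound of Procacci and Yuhjtman, in the complex form given by Ueltschi [13]. Suppose there are $\beta_i\ge0$ such that $\sum_{i<j\in A}\mathrm{Re}\,U_{ij}\le\sum_{i\in A}\beta_i$ for every subset $A$. The bound then implies

$$|\varphi|\le e^{\sum_i\beta_i}\sum_{\text{trees}}\ \prod_{ij\in\text{tree}}\min(2,|U_{ij}|).\tag{17}$$

Hard cores are included as a limit.

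For disjoint intervals, Eq. (15) gives $\sum_{p'\neq p}|U(p,p')|\le c\ln s_p$. We may therefore take $\beta_i=c\ln(1+s_i)$. For any two multipoles, overlapping or not,

$$\min(2,|U(p,p')|)\le c\int_{\bar p}\int_{\bar p'}\frac{du\,du'}{(1+|u-u'|)^2}.$$

Each tree edge thus selects a point in each of its two intervals, with a separation $z$ of weight $c(1+|z|)^{-2}$. After integration over relative positions, the separations on different edges are independent variables.

A *cluster* is a collection of $M\geq1$ multipoles, modulo translation, with weight $\nu=\varphi\prod_iw(dp_i)/M!$. Write $\sigma=\sum_is_i$ for its total size, $\mathcal A=\sum_i\mathcal A_{p_i}$ for its area, and $d$ for its diameter in $u$. Let $\Theta=\prod_i(1+s_i)^\beta$, with a fixed $\beta$ as large as needed. Then $\Theta$ dominates fixed powers of $\sigma$ and $M$, as well as $c^M$.

Integrating an edge gives $c\,s_is_j$. By Cayley's formula, for $M\ge2$,

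$$\sum_{\text{trees}}\prod_{ij}s_is_j=\sigma^{M-2}\prod_is_i\le(M-2)!\;8^{M}e^{\sigma/8}\prod_is_i .$$

With Eq. (16), clusters of $M$ multipoles contribute at most $(c\Gamma^2)^M$ to $\int|\nu|\Theta$.

For any spanning tree, $d\le\sigma+\sum|z|$. So $d>D$ requires either $\sigma>D/2$ or an edge with $|z|>D/2M$. Such an edge has relative weight at most $cM/D$. Hence, for small $\Gamma$ and all $D\ge0$,

$$\int_{d>D}|\nu|\,\Theta\le\frac{c\Gamma^2}{1+D}.\tag{18}$$

We define the convergent sums

$$F_n=\int\nu,\qquad P=\int\nu\,\mathcal A=i\,\frac{\partial F_n}{\partial\omega_0}.\tag{19}$$

The last equality holds because $\omega_0$ enters $\nu$ only through $e^{-i\omega_0\mathcal A}$.

### B. Large clusters

The exponent in Eq. (2) depends on a sharper statement:

$$\int_{d>D}\nu=\frac{2gP^2}{D}+O(\Gamma^2D^{-3/2}),\qquad D\ge1.\tag{20}$$

It suffices to take $D$ large. Put $b=\sqrt D$. Call a cluster with $d>D$ *split* if it consists of two groups, each of diameter at most $b$. The two groups are then unique, and their intervals are at least $D/2$ apart.

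*Clusters that are not split.* If $\sigma\le b/2$, the longest edge of any spanning tree has $|z|>D/2M$. If no other edge has $|z|>b/2M$, removing the longest edge shows that the cluster is split. A cluster that is not split therefore has $\sigma>b/2$ or two long edges. In the first case we use $1\le(2\sigma/b)^3$, and in the second the independence of the edges. Both contribute $O(\Gamma^2/Db)$.

*Split clusters.* Multiply all interactions between the two groups by a complex number $\theta$, and call the result $\varphi_\theta$. It is entire in $\theta$ and vanishes at $\theta=0$. Its derivative there is

$$\varphi'_0=\varphi(\text{left group})\,\varphi(\text{right group})\sum U(p,p'),$$

where the sum runs over pairs from different groups.

Take $|\theta|=b$. In a family of disjoint intervals, the multipoles of either group have total length at most $b$. Their cross interaction is then at most $c\,b\cdot b^2/D^2\le c$, so Eq. (17) still applies. The edge weight is multiplied by at most $1+b\,\mathbf 1_{|z|\ge D/2}$ and keeps a bounded integral. Every tree has at least one crossing edge, which costs $cb/D$. The integral of $\sup_{|\theta|=b}|\varphi_\theta|$ is therefore $O(\Gamma^2b/D)$.

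Cauchy's estimate gives $|\varphi_1-\varphi_0'|\le2b^{-2}\sup_{|\theta|=b}|\varphi_\theta|$. Replacing $\varphi$ by $\varphi_0'$ thus costs $O(\Gamma^2/Db)$.

After this replacement the two groups are independent clusters, each with weight $\nu$. If their left ends are a distance $z$ apart, Eq. (15) gives

$$\sum U(p,p')=\frac{2g\,\mathcal A_1\mathcal A_2}{z^2}+O\Big(\frac{\sigma_1\sigma_2\,b}{z^3}\Big).$$

Integration over $z>D-d_2$ yields $2g\mathcal A_1\mathcal A_2/D+O(\sigma_1\sigma_2b/D^2)$. By Eq. (18), dropping the conditions $d_1,d_2\le b$ costs $O(\Gamma^2/Db)$. This proves Eq. (20).

### C. The partition function

Mayer's theorem, whose series converges absolutely by Section V A, gives

$$\ln\Xi=\int\nu\int_{1<a<L-1-d}da\;e^{V_H+V_T}.\tag{21}$$

Here $a$ is the left end of the cluster, $V_H=\sum_iv_H(p_i)$ and $V_T=\sum_iv_T(p_i)$.

The bracket in Eq. (15) is $O(1/u)$, and it equals $-n/x+O(\ell_H/u^2)$. Thus $|V_H|\le c\sigma/a$ and $|V_H|\le c\sum_i\ln s_i$. It follows that $|e^{V_H}-1|\le\Theta/a$ and

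$$e^{V_H}-1=-\frac{2gn\mathcal A}{a}+O\Big(\Theta\,\frac{1+\ell_H+\min(a,d)}{a^2}\Big).\tag{22}$$

The same holds for $V_T$, with $a$ replaced by $a'=L-a-d$. We write the integrand of Eq. (21) as

$$1+(e^{V_H}-1)+(e^{V_T}-1)+(e^{V_H}-1)(e^{V_T}-1)$$

and take the terms in turn.

1. The first term gives $(L-2)F_n-\int_0^{L-2}dD\int_{d>D}\nu$. By Eq. (20), this is $F_nL-2gP^2\ln L+\text{const}+o(1)$.

2. In the second term, replace the range by $1<a<L-1$. By Eq. (18), this costs at most $c\Gamma^2\int_1^{L-1}da/[a(L-a)]$, which tends to zero. The $|\nu|$-integral of the error in Eq. (22) is at most $c\Gamma^2(1+\ell_H+\ln a)/a^2$, which is integrable in $a$. The result is $-2gnP\ln L+\text{const}+o(1)$.

3. The third term has the same form as the second.

4. The fourth term is bounded by $\int|\nu|\Theta^2\int da/(aa')$. The inner integral is bounded and tends to zero for each cluster, so this term vanishes as $L\to\infty$.

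Altogether,

$$\ln\Xi=F_nL-2g(P^2+2nP)\ln L+E(L;H,T),\qquad|E|\le c\Gamma^2(1+\ell_H+\ell_T),\tag{23}$$

and $E$ has a limit $E_\infty(H,T)$ as $L\to\infty$.

### D. Relation to the counting statistics

Apply the same contour and decomposition to $\chi_\eta(\lambda)$, with reference height zero. There is now no head or tail. At a fixed order $\Gamma^N$ the heights are bounded, so the estimates above apply. The term of that order in $\ln\chi_\eta$ is

$$\int_0^\infty da\,e^{-N\eta a}\int\nu_\lambda^{(N)}\,e^{-\eta\sum_j(x_j-a)},$$

where $\nu_\lambda^{(N)}$ is the weight of clusters with $N$ charges. Multiplying by $N\eta$ and using dominated convergence gives $F(\lambda)=\int\nu_\lambda$, order by order.

At $\lambda=2\pi gn$, a charge at height $h$ has weight $2\Gamma\xi\sin\pi g(h+n)$. This is exactly its weight in our multipoles. Hence

$$F_n=F(2\pi gn),\tag{24}$$

and the series converges. The argument works for any $\omega_0$ near 1, so Eq. (19) gives $n+P=d\Omega_n/d\omega_0$.

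At lowest order only two dipoles contribute:

$$F(\lambda)\simeq-4\Gamma^2\sin\frac\lambda2\sum_\pm\sin\Big(\frac\lambda2\pm\pi g\Big)\int_0^\infty\frac{e^{\mp i\omega_0\tau}d\tau}{\tau^{2g}}=\gamma\,(e^{i\lambda}-1).\tag{25}$$

Here $\gamma=2\pi\Gamma^2\omega_0^{2g-1}/\Gamma_E(2g)$ is the lowest-order value of $I/e^*$. Therefore $\mathrm{Im}\,\Omega_n=-2\gamma\sin^2\pi gn+O(\Gamma^4)$, which is negative for $0<n<m$.

## VI. Singularities of the Noise

### A. The quasiparticle frequencies

Insert Eqs. (14) and (23) into Eq. (13). The powers of $L$ combine into $-2g(n+P)^2=-\alpha_n$. For small $\Gamma$, Eq. (16) permits dominated convergence, and

$$Z(L,\omega)=e^{F_nL}L^{-\alpha_n}[K(\omega)+o(1)],\qquad K(\omega)=\int\mu_\omega\,e^{E_\infty},\tag{26}$$

uniformly in the disc. By Cauchy's formula, derivatives in $\omega$ obey the same estimate.

The integrand in Eq. (13) is thus $e^{i(\omega-\Omega_n)L}L^{-\alpha_n}[K(\omega)+o(1)]$. The integral is analytic for $\mathrm{Im}\,\omega>\mathrm{Im}\,\Omega_n$, a region that contains the real diameter of the disc. Differentiating $j$ times and using

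$$\int_1^\infty L^{j-\alpha}e^{-\zeta L}dL\sim\Gamma_E(j+1-\alpha)\,\zeta^{\alpha-1-j}$$

gives Eq. (3), with $K_n=K(\Omega_n)$.

It remains to show that $K_n\ne0$. Its leading term has $n$ positive charges in the head and $n$ negative charges in the tail, with $\omega=n$ and $E_\infty=0$. Define

$$q=e^{i\pi g},\qquad\Pi_n=\prod_{y=1}^{n-1}2\sin\pi gy,\qquad J_n=\int_{0=t_0<t_1<\dots<t_{n-1}}\prod_{j\geq1}e^{-t_j}dt_j\prod_{i<j}(t_j-t_i)^{2g}>0.$$

Rotating the head to the imaginary axis gives

$$\mathcal H_n=-ie^*\Gamma^n\,\Pi_nJ_n\,i^{n-1}q^{n(n-1)/2}.\tag{27}$$

In the tail, measure positions from the insertion. Every other charge carries $e^{-ix}$ and can be rotated to the negative imaginary axis. The $j$-th nearest charge then contributes $iq^j$ if it preceded the insertion, and $-iq^{-j}$ if it followed it.

If the insertion occurs at height $y$, then $n-y$ charges precede it. The integral is $J_n$ times the coefficient of $z^{n-y}$ in $\prod_{j=1}^{n-1}i(zq^j-q^{-j})$. Including the factors (8), the tail equals

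$$ie^*\Gamma^n\Pi_nJ_n(-i)^{n-1}q^{-n(n-1)/2}\sum_{y=1}^n(-1)^{y-1}\binom ny_{\!q}q^{n(n-y)}(q^y+q^{-y}).$$

The $q$-binomial coefficient is built from $[j]=\sin\pi gj/\sin\pi g$. It satisfies $\sum_{y=0}^n(-z)^y\binom ny_q=\prod_{j=0}^{n-1}(1-zq^{n-1-2j})$. Using this at $z=q^{1-n}$ and $z=q^{-1-n}$, we obtain

$$K_n=e^{*2}\Gamma^{2n}\,\Pi_n^2J_n^2\,q^{n^2}\Big[2-\prod_{j=1}^n(1-q^{-2j})\Big]+O(\Gamma^{2n+2}).\tag{28}$$

For $n=1$ the leading term is $2e^{*2}\Gamma^2\cos\pi g\neq0$. For general $n$, note that $q^{-2}$ is a primitive $m$-th root of unity, so $\prod_{j=1}^{m-1}(1-q^{-2j})=m$. If the bracket vanished, $m/2$ would be an algebraic integer, and $m$ would be even. This proves (b).

### B. Zero frequency and the electron frequency

For $n=0$ or $m$ we have $\Xi=1$. By Eq. (14), $Z$ is analytic and bounded for $\mathrm{Re}\,L\ge1$. For real $\omega\neq n$ we can rotate the $L$ integral to $1+(1\pm i)u$, where it converges exponentially. So $R$ is analytic at those points.

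The expansions below also give $|R|\le c(1+1/|\omega|)$ in the upper half-plane. Hence $C$ is tempered, and its Fourier transform is the boundary value in Eq. (1). Together with Sections III and VI A, this proves (a).

For a positive integer $l$ and real $\epsilon$,

$$2\,\mathrm{Re}\int_1^\infty\frac{e^{i\epsilon L}}{L^{2l}}\,dL=\text{analytic}+\frac{(-1)^l\pi}{(2l-1)!}\,|\epsilon|^{2l-1}.\tag{29}$$

A remainder $O(L^{-2l-1})$ contributes a polynomial plus $O(\epsilon^{2l}\ln|\epsilon|)$. So does the analytic $\omega$ dependence of the coefficient of $L^{-2l}$.

*Zero frequency.* Here Eq. (14) gives $Y=1+2g\mathcal A_H\mathcal A_T/L^2+O(L^{-3})$, where the areas are $\int y\,dx$. The error is polynomial in $\ell_H,\ell_T$, hence integrable by Eq. (16). At $\omega=0$ the sum over heads is the series for $I$, and the sum over tails is $2I$. Inserting an area is the same as applying $i\partial_{\omega_0}$. Therefore

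$$Z(L,0)=2I^2-\frac{4g\,(dI/d\omega_0)^2}{L^2}+O(L^{-3}).$$

The term independent of $L$ gives $4\pi I^2\delta(\omega)$ and an analytic part. Equation (29) and the evenness of $S$ then give Eq. (4).

*Electron frequency.* Here $Z(L,m)=\mathcal H\mathcal T\,L^{-2km}+O(L^{-2km-1})$, where $\mathcal H$ and $\mathcal T$ are the full sums over heads and tails. Heads run from height $0$ to $m$. Tails begin with the insertion and run from $m$ to $0$.

The map $y\to m-y$, $\xi\to-\xi$, combined with complex conjugation, takes heads to tails. It multiplies each sine vertex by $(-1)^k$, and the number of these vertices has the parity of $m-1$. The current vertex gains a factor $2(-1)^k$. Thus $\mathcal T=2(-1)^{km}\overline{\mathcal H}$, and Eq. (29) gives Eq. (5) with

$$B=\frac{2\pi|\mathcal H|^2}{(2km-1)!},\qquad|\mathcal H|=m\,e^*J_m\Gamma^m\omega_0^{-(m-1)(k+1)}[1+O(\kappa)].\tag{30}$$

We used Eq. (27) and $|\Pi_m|=m$, and restored $\omega_0$. This proves (c).

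### C. Closed form

Saleur and Weiss [7] obtained the zero-temperature counting statistics from the Bethe ansatz. For the backscattered quasiparticles their result is

$$F(\lambda)=\frac{\omega_0}{2\pi}\sum_{j\ge1}\frac{a_j}{j}X^j(e^{ij\lambda}-1),\qquad a_j=\frac{(-1)^{j+1}\Gamma_E(3/2)\,\Gamma_E(jg)}{\Gamma_E(j)\,\Gamma_E(3/2+j(g-1))},$$

with $X$ proportional to $\kappa$. Matching to Eq. (25) fixes $X=[2\pi\Gamma/\Gamma_E(g)]^2(2/\omega_0)^{2-2g}$. Equation (2) then becomes

$$\frac{\Omega_n}{\omega_0}=n+\frac i{2\pi}\sum_{j\ge1}\frac{a_j}{j}X^j\big(e^{2\pi ignj}-1\big),\tag{31}$$

$$\alpha_n=2g\Big[n+\frac i{2\pi}\sum_{j\ge1}\frac{a_j}{j}\,[1-2j(1-g)]\,X^j\big(e^{2\pi ignj}-1\big)\Big]^2.\tag{32}$$

Only these two formulas rely on integrability. At filling $1/3$, to first order in the current,

$$\Omega_1\simeq\omega_0-\frac{\sqrt3+3i}{2}\,\frac I{e^*},\qquad\alpha_1\simeq\frac23\Big[1+\frac{\sqrt3+3i}{3}\,\frac I{e^*\omega_0}\Big].$$

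The two ends of the range of $g$ provide checks.

At $g=1/2$ and $n=1$, the even terms of Eq. (31) vanish through the phase, and the odd terms with $j\ge3$ vanish through $a_j$. This leaves $\Omega_1=\omega_0-4\pi i\Gamma^2$ and $\alpha_1=1$, a logarithmic branch point. Both agree with the exact noise in Eq. (43) of Ref. [3].

As $g\to0$ at fixed $X$, Eq. (31) tends term by term to $\Omega_1=\omega_0\sqrt{1-X}$. This is the oscillation frequency of a classical overdamped Josephson junction.

## VII. Conclusion

A pair of tunneling operators separated by a long time acts as a counting field $2\pi gn$ on all tunneling events between them. This shifts and broadens the Josephson singularity. The multipoles that describe those events also change the mean height of the gas from $n$ to $d\Omega_n/d\omega_0$, which changes the exponent. Both effects disappear when $gn$ is an integer. For Laughlin states, this is why the electron frequency stays sharp while the quasiparticle frequency does not.

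The results hold at zero temperature, in the scaling limit, for rational $g<1/2$ and $\kappa<\kappa_0(g)$. We have not estimated $\kappa_0$. Irrational $g$ would require control of unbounded heights, and $g\ge1/2$ would require short-distance subtractions. Whether Eq. (2) continues to describe the singularities through the crossover to strong backscattering remains open.
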